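\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Upper Bound for Chew's Routing Algorithm
on Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing algorithm on a geometric graph has \emph{routing ratio} at most $c$
if it always takes a message from its source $s$ to its destination $t$ along
a path no longer than $c$ times the Euclidean distance from $s$ to $t$.
Bonichon, Bose, De Carufel, Perkovi\'c and van Renssen adapted an algorithm of
Chew to the Delaunay triangulation and bounded its routing ratio by
$1.185043874+3\pi/2$.

We give a short, self-contained proof of this theorem, with the slightly
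smaller constant $1.184+3\pi/2$. An explicit potential pays for every edge that
stays on one side of the line $st$. The extra cost of an edge that crosses this
line is charged to the advance of the empty circle since the previous crossing.
The only analytic ingredients are the sign of one derivative and the inequality
of arithmetic and geometric means.
\end{abstract}

\section{Introduction}

A message that travels through a network must often be forwarded by nodes that
see only their own surroundings. In the geometric version of this problem, the
nodes are points in the plane and each edge is a line segment $[pq]$ of length
$|[pq]|$. An \emph{online} routing algorithm chooses the next edge from the
neighbourhood of the current vertex and a short header, which holds for instance
the source $s$ and the destination $t$. Its \emph{routing ratio} is the
supremum, over all instances, of the length of the route divided by $|[st]|$.
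No path from $s$ to $t$ is shorter than $[st]$, so the routing ratio also bounds
the \emph{competitive ratio}, which compares the route with a shortest path in
the graph.

A triangulation of a finite point set is a \emph{Delaunay triangulation} if no
point of the set lies inside the circumcircle of a triangle. Chew~\cite{Che86,Che89}
showed how to find short routes in the analogous graphs defined by empty squares
and empty equilateral triangles. For circles, Bose and Morin~\cite{BM04} obtained
a constant routing ratio, and Bose et al.~\cite{BDDT14} lowered it to $15.48$.
Bonichon et al.~\cite{BBCPR} then carried Chew's algorithm over to circles. They
proved that its routing ratio is at most $1.185043874+3\pi/2\approx5.8974$ and
at least $5.7282$. A different algorithm was later shown to have ratio at most
$3.56$~\cite{BBCDHS}; that result does not bound the length of Chew's route.
The only analysis of Chew's route that we know of is the one in~\cite{BBCPR},
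which Ashvinkumar et al.~\cite{AGLNR} reuse for a relaxed form of the algorithm.

That analysis replaces each circumcircle by a ``worst case circle'' of one of
three types, and establishes ordering properties of these circles. It then
compares arcs with ``snail curves'' by convexity and homothety, according to the
types of two consecutive circles. For an edge that crosses $st$, it looks ahead
to the next crossing and splits into further cases, which end in trigonometric
inequalities.

In this paper we prove the bound $1.184+3\pi/2$ (Theorem~\ref{thm:main}) with a
single case distinction: an edge either crosses $st$ or does not. Two ideas
make this possible. First, one identity for an explicit potential replaces
the types of circles and all the comparisons of curves
(Lemma~\ref{lem:potential}). Second, we charge a crossing edge by looking
\emph{back} to the previous crossing. The resulting estimate is linear in the
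position at which the edge meets $st$, so the inequality we need is a convex
combination of its two extreme cases.

Several ingredients come from~\cite{BBCPR}: the monotonicity of angles
(Lemma~\ref{lem:angles}, which we reprove), the plan of paying for crossings from
a separate small multiple of $|[st]|$, and the comparison of a crossing edge with
the circle whose leftmost point is the start of that edge. Our potential is
chosen to be exact on their snail curve. Potentials on chains of Delaunay
circles were used to bound the spanning ratio by Xia~\cite{Xia13} and by Mo,
Cheng and Ding~\cite{MCD26}, from whom we take the word ``gate''. No result of
these papers is assumed below.

\section{Chew's Routing Algorithm}
\label{sec:chew}

Fix a Delaunay triangulation and two distinct vertices $s$ and $t$. We do not
assume general position. Write $x(p)$ and $y(p)$ for the coordinates of a point
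$p$, with the axes chosen so that $y(s)=y(t)=0$ and $x(s)<x(t)$. A vertex
$p\neq s,t$ is \emph{upper} if $y(p)\geq0$ and \emph{lower} otherwise; thus, as
in~\cite{BBCPR}, a vertex on $[st]$ counts as lying above it. A \emph{gate} is
an edge that joins an upper vertex to a lower vertex and meets $[st]$.

If there is no gate, then $[st]$ is a union of edges and the message follows it.
Otherwise, consider the triangles traversed by a curve that runs from $s$ to $t$
just below $[st]$, in order from left to right. Consecutive triangles share a
gate, and the gates meet $[st]$ in this same order. The first triangle is spanned
by $s$ and its right gate, and the last by its left gate and $t$.

The route starts at $p_0=s$. At a vertex $p_i\neq t$, let $T_i$ be the rightmost
of these triangles with vertex $p_i$, and let $C_i$ be its circumcircle. Let
$w_i$ be the leftmost point of $C_i$, and $r_i$ its rightmost point on the line
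$st$. The \emph{upper arc} of $C_i$ runs clockwise from $w_i$ to $r_i$, and the
\emph{lower arc} runs counterclockwise from $w_i$ to $r_i$. \emph{Step $i$} is
the following.
\begin{itemize}
\item If $p_i$ is on the upper arc, walk clockwise along $C_i$ from $p_i$.
Otherwise, walk counterclockwise.
\item Let $p_{i+1}$ be the next vertex of $T_i$ on this walk, and send the
message along $[p_ip_{i+1}]$.
\end{itemize}
The step is a \emph{crossing} if $[p_ip_{i+1}]$ is a gate. Note that
$x(r_i)\leq x(t)$, because the disk bounded by $C_i$ contains a point of $[st]$
other than $t$, and $t$ is not inside $C_i$.

Our arguments use only that upper vertices have $y\geq0$, that lower vertices have
$y\leq0$, and that no gate is horizontal. They do not depend on the direction taken
when $p_i=w_i$. We may therefore reflect in $st$, which exchanges upper with lower
and clockwise with counterclockwise.

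\begin{lemma}
\label{lem:steps}
The walk of step $i$ stays on the upper arc if it is clockwise, and on the lower
arc otherwise. A clockwise step ends at an upper vertex or at $t$. It starts at
an upper vertex or at $s$, unless it is a crossing, in which case it follows the
left gate of $T_i$. The symmetric statements hold for counterclockwise steps.
\end{lemma}

\begin{proof}
Suppose that $p_i$ is upper. Since $T_i$ is rightmost, $p_i$ is not on a right
gate of $T_i$. Hence the left gate is $[p_iq]$ with $q$ lower, and the third
vertex $v$ is upper or is $t$. The clockwise arc from $p_i$ to $q$ contains $v$
and $r_i$, and its points strictly between $r_i$ and $q$ are below $st$. So the
clockwise order on $C_i$ is $p_i,v,r_i,q$, where $r_i$ may coincide with $v$
or $q$. A clockwise walk thus stops at $v$, a counterclockwise walk stops at
$q$, and neither goes past $r_i$. The case of a lower $p_i$ is symmetric. For
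$p_0=s$, the clockwise order is $s$, the upper vertex of $T_0$, $r_0$, the lower
vertex of $T_0$, and the same reasoning applies.
\end{proof}

\begin{corollary}
\label{cor:order}
The triangles $T_0,T_1,\dots$ appear in left-to-right order. The route reaches
$t$ after some number $k$ of steps, and it visits no vertex twice.
\end{corollary}

\begin{proof}
If $T_i$ is not the last triangle, then $p_{i+1}$ is on its right gate, so
$T_{i+1}$ is strictly further right. In the last triangle, the route follows one
of the two arcs to $r_i=t$ in at most two steps. Finally, each step depends only
on the current vertex, so a route that repeated a vertex would never end.
\end{proof}

\section{Routing Ratio}
\label{sec:ratio}

\begin{theorem}
\label{thm:main}
On every Delaunay triangulation, the route computed by Chew's algorithm from $s$
to $t$ has length at most $(1.184+3\pi/2)\,|[st]|$. In particular, its routing
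ratio is less than $1.185043874+3\pi/2$.
\end{theorem}

Throughout the proof, $K=1+3\pi/2$ and $\delta=0.184$. The only property we need
of the positive number $\delta$ is
\begin{equation}
\label{eq:delta}
\frac1\delta+\frac{3\delta}2<5.435+0.276=5.711<K.
\end{equation}

\subsection{Preliminaries}

On a circle with centre $(c,d)$ and radius $R$, the point \emph{at angle $\theta$}
is
\[
z(\theta)=(c-R\cos\theta,\ d+R\sin\theta).
\]
Angles are thus measured clockwise from the leftmost point. A chord is given by
\begin{equation}
\label{eq:chord}
z(\theta)-z(\alpha)=2R\sin\frac{\theta-\alpha}2\;
\Bigl(\sin\frac{\alpha+\theta}2,\ \cos\frac{\alpha+\theta}2\Bigr).
\end{equation}

If step $i$ is clockwise, let $\alpha_i$ and $\theta_{i+1}$ be the angles of $p_i$
and $p_{i+1}$ on $C_i$. If it is counterclockwise, define them in the same way
after reflecting in $st$. So the route arrives at $p_i$ at angle $\theta_i$ and
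leaves it at angle $\alpha_i$. By Lemma~\ref{lem:steps},
\[
0\leq\alpha_i<\theta_{i+1}<3\pi/2.
\]
To see the last inequality for a clockwise step, note that $r_i$ is at angle at
most $3\pi/2$. Moreover, $p_{i+1}$ is not the lowest point of $C_i$, since
$y(p_{i+1})\geq0$ and $T_i$ has a lower vertex.

\begin{lemma}
\label{lem:angles}
If $0<i<k$ and step $i$ is not a crossing, then $\alpha_i\leq\theta_i$.
\end{lemma}

\begin{proof}
We may assume that $p=p_i$ is upper, so that steps $i-1$ and $i$ are clockwise.
Call an edge $[pq]$ \emph{descending} if $y(q)<y(p)$. For a triangle $T$ with such
an edge, let $\tau(T)\in(-\pi/2,3\pi/2)$ be the angle of $p$ on the circumcircle
of $T$, and let $2\omega\in(0,2\pi)$ be the measure of the clockwise arc from $p$
to $q$. By~\eqref{eq:chord}, $q-p$ has direction $(\sin\psi,\cos\psi)$, where
$\psi=\tau(T)+\omega\in(-\pi/2,5\pi/2)$. Since $\cos\psi<0$, we have
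$\psi\in(\pi/2,3\pi/2)$, so $\psi$ depends only on the edge.

Let $T$ and $T'$ be the triangles to the left and to the right of $[pq]$, and let
$\beta$ and $\beta'$ be their angles opposite this edge. The empty circle property
gives $\beta+\beta'\leq\pi$. By the inscribed angle theorem,
\[
\tau(T')=\psi-(\pi-\beta')\leq\psi-\beta=\tau(T).
\]
If $T_{i-1}\neq T_i$, then the right gate of $T_{i-1}$ and the left gate of $T_i$
are descending edges at $p$. Turning around $p$ from $T_{i-1}$ to $T_i$, through
the convex angle between these gates, we cross only descending edges, each from
left to right. Hence $\alpha_i=\tau(T_i)\leq\tau(T_{i-1})=\theta_i$. If
$T_{i-1}=T_i$, the two angles are equal.
\end{proof}

\subsection{The Potential}

For $0\leq\theta<3\pi/2$, define
\[
h(\theta)=\frac{1+\theta-K(1-\cos\theta)}{1+\sin\theta}.
\]
This function is chosen so that $Kx+y\,h(\theta)$ grows exactly like arc length
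along a circle that rests on the $x$-axis. The next lemma shows that it grows at
least as fast along any circle that meets the axis.

\begin{lemma}
\label{lem:potential}
The function $h$ is non-increasing, and $h\leq h(0)=1$. If $p$ and $q$ are at
angles $0\leq\alpha<\theta<3\pi/2$ on a circle that meets the $x$-axis, then
\begin{equation}
\label{eq:arc}
|[pq]|\leq\bigl(Kx(q)+y(q)h(\theta)\bigr)-\bigl(Kx(p)+y(p)h(\alpha)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
(1+\sin\theta)^2\,h'(\theta)=\Bigl(\frac{3\pi}2-\theta\Bigr)\cos\theta
-\frac{3\pi}2(1+\sin\theta).
\]
This is at most $0$, because $\cos\theta\leq1\leq1+\sin\theta$ on $[0,\pi/2]$ and
$\cos\theta\leq0$ on $[\pi/2,3\pi/2)$.

Let the circle have centre $(c,d)$ and radius $R$, so that $d\leq R$. At the point
$(x,y)=z(\theta)$ we have $y=R(1+\sin\theta)-(R-d)$, and therefore
\[
Kx+y\,h(\theta)=Kc+(1-K)R+R\theta-(R-d)\,h(\theta).
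\]
The last term, $-(R-d)h(\theta)$, is non-decreasing in $\theta$. So the right-hand
side of~\eqref{eq:arc} is at least $R(\theta-\alpha)$, the length of an arc from
$p$ to $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\Phi_0=Kx(s)$, and for $0<i\leq k$ put
\[
\Phi_i=Kx(p_i)+|y(p_i)|\,h(\theta_i).
\]
For $0\leq i\leq k$, let $m_i=x(r_j)$, where step $j$ is the last crossing with
$j<i$. If there is no such crossing, let $m_i=x(s)$. The theorem rests on the
following inequality, which we prove in Section~\ref{sec:key}.

\begin{lemma}
\label{lem:key}
For all $0\leq i<k$,
\[
|[p_ip_{i+1}]|\leq\Phi_{i+1}-\Phi_i+\delta\,(m_{i+1}-m_i).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Phi_k-\Phi_0=K|[st]|$, $m_0=x(s)$ and $m_k\leq x(t)$. Adding the $k$
inequalities of Lemma~\ref{lem:key} bounds the length of the route by
$(K+\delta)|[st]|$.
\end{proof}

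\subsection{Proof of the Key Lemma}
\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By symmetry, we may assume that step $i$ is clockwise.

\medskip
\noindent$\bullet$ \textbf{Step $i$ is not a crossing.}
Then $m_{i+1}=m_i$, and both $y(p_i)$ and $y(p_{i+1})$ are non-negative. Applying
\eqref{eq:arc} on $C_i$ gives
\[
|[p_ip_{i+1}]|\leq\Phi_{i+1}-\bigl(Kx(p_i)+y(p_i)h(\alpha_i)\bigr)
\leq\Phi_{i+1}-\Phi_i.
\]
The second inequality holds because $h(\alpha_i)\geq h(\theta_i)$ by
Lemma~\ref{lem:angles} when $i>0$, and because $y(p_0)=0$ when $i=0$.

\medskip
\noindent$\bullet$ \textbf{Step $i$ is a crossing.}
Translate horizontally so that $p_i=(0,-a)$ and $p_{i+1}=(X,b)$, where
$a,b\geq0$. Let $Y=a+b>0$ and $L=|[p_ip_{i+1}]|$. The edge meets $st$ at
$(\gamma,0)$, where $\gamma=aX/Y$ (see Figure~\ref{fig:crossing}).

By~\eqref{eq:chord}, $(X,Y)=L(\sin\varphi,\cos\varphi)$ with
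$\varphi=(\alpha_i+\theta_{i+1})/2\in(0,3\pi/2)$. Since $Y>0$, we get
$\varphi<\pi/2$. Hence $X>0$, $\theta_{i+1}\leq2\varphi<\pi$ and
$\alpha_i<\pi/2$. The last inequality shows that the centre $(c,d)$ of $C_i$
satisfies $d\leq-a$. In particular, \emph{the centre of the circle of any
crossing lies on $st$ or on the side from which that crossing starts.}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.72]
\clip (-3.4,-2.9) rectangle (11.2,3.8);
\draw (-3.4,0)--(11.2,0);
\draw[gray] (5,-2) circle (5);
\draw[gray] (-0.5,1) circle (2.2);
\draw[very thick] (0,-2)--(2,2);
\draw[dashed] (2,2)--(6,0);
\draw[line width=2.5pt] (6,0)--(9,0);
\foreach \u/\v in {0/-2,2/2,1/0,1.46/0,6/0,9/0,9.58/0,5/-2}
  \fill (\u,\v) circle (2.8pt);
\node[left] at (0,-2) {$p_i$};
\node[above] at (2,2.15) {$p_{i+1}$};
\node[above left] at (1.1,0) {$\gamma$};
\node[below right] at (1.4,0) {$r_j$};
\node[below] at (5.5,-0.1) {$X+bY/X$};
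\node[below] at (8.6,-0.1) {$2c-\gamma$};
\node[above right] at (9.58,0) {$r_i$};
\node[right] at (5,-2) {$(c,d)$};
\node at (8.4,2.4) {$C_i$};
\node at (-2.6,2.9) {$C_j$};
\end{tikzpicture}
\caption{A crossing $i$ and the circle of the previous crossing $j$. The dashed
segment is perpendicular to $[p_ip_{i+1}]$. The thick horizontal segment lies
between $r_j$ and $r_i$, and it pays for the extra cost of the crossing.}
\label{fig:crossing}
\end{figure}

We first bound $m_{i+1}$ from below. The points $p_i$ and $p_{i+1}$ are
equidistant from $(c,d)$, so $2cX=X^2+Y(b-a-2d)\geq X^2+Y^2$. The disk bounded by
$C_i$ contains $(\gamma,0)$, and hence also its mirror image $(2c-\gamma,0)$.
Therefore
\begin{equation}
\label{eq:new}
m_{i+1}=x(r_i)\geq X+\frac{Y^2}X-\frac{aX}Y.
\end{equation}

Next we show that
\begin{equation}
\label{eq:old}
m_i\leq X+\frac{bY}X.
\end{equation}
We may assume that $m_i>X$. As $X\geq\gamma\geq x(s)$, we then have $m_i=x(r_j)$,
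where step $j$ is the previous crossing. That crossing goes from an upper vertex
to a lower one, so the centre of $C_j$ has ordinate $d'\geq0$. Let $(\ell,0)$ be
the leftmost point of $C_j$ on $st$. The inside of $C_j$ is the set where
$(x-\ell)(x-m_i)+y^2-2d'y<0$. It does not contain $p_{i+1}$, so
\begin{equation}
\label{eq:empty}
(X-\ell)(m_i-X)\leq b^2-2d'b\leq b^2.
\end{equation}
The gate of step $j$ meets $st$ at a point $(\gamma',0)$ with
$\ell\leq\gamma'\leq\gamma\leq X$. Here $\ell<X$, since otherwise $b=0$ and
$p_{i+1}$ would lie on that gate, and so would be visited twice.
Thus~\eqref{eq:empty} forces $b>0$. Dividing~\eqref{eq:empty} by
$X-\ell\geq X-\gamma=bX/Y$ proves~\eqref{eq:old}.

Subtracting~\eqref{eq:old} from~\eqref{eq:new}, we obtain
\begin{equation}
\label{eq:advance}
m_{i+1}-m_i\geq\frac aY\cdot\frac{Y^2-X^2}X.
\end{equation}

It remains to bound $L$. We use two estimates, suited to the extreme cases $a=0$
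and $b=0$ but valid for all $a$ and $b$. On the circle with centre $(\rho,0)$ and
radius $\rho=L/(2\sin\varphi)$, the points $(0,0)$ and $(X,Y)$ are at angles $0$
and $2\varphi$. So Lemma~\ref{lem:potential} gives
\begin{equation}
\label{eq:first}
L\leq KX+Y\,h(2\varphi)\leq KX+Y\,h(\theta_{i+1}).
\end{equation}
By the inequality of arithmetic and geometric means,
$\lambda\leq X/(2\delta)+\delta\lambda^2/(2X)$ for every $\lambda>0$. Add the
instances $\lambda=L$ and $\lambda=Y$, and use $L^2=X^2+Y^2$
and~\eqref{eq:delta}:
\begin{equation}
\label{eq:second}
L+Y\leq\Bigl(\frac1\delta+\frac{3\delta}2\Bigr)X+\delta\,\frac{Y^2-X^2}X
\leq KX+\delta\,\frac{Y^2-X^2}X.
\end{equation}
Now add $b/Y$ times~\eqref{eq:first} to $a/Y$ times~\eqref{eq:second}, and
apply~\eqref{eq:advance}. The result is
\[
L\leq KX+b\,h(\theta_{i+1})-a+\delta\,(m_{i+1}-m_i).
\]
Since $\Phi_{i+1}=KX+b\,h(\theta_{i+1})$ and $\Phi_i=a\,h(\theta_i)\leq a$, the
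lemma follows.
\end{proof}

\end{document}
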